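\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VC}{\textnormal{VC}}
\newcommand{\First}{\textnormal{First}}
\newcommand{\Last}{\textnormal{Last}}
\newcommand{\Succ}{\textnormal{Succ}}
\newcommand{\Main}{\textnormal{Main}}
\newcommand{\Extra}{\textnormal{Extra}}
\newcommand{\Rot}{\textnormal{Rot}}
\newcommand{\pos}{\textnormal{pos}}

\title{The growth exponents of finitely defined hereditary $\calL$-properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
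\maketitle

\begin{abstract}
A hereditary property $\calH$ of finite relational structures is finitely defined if it is given by finitely many forbidden substructures. We determine all growth exponents of such properties. A real number $\alpha>0$ satisfies $|\calH_n|=2^{n^{\alpha+o(1)}}$ for some finitely defined $\calH$ if and only if $\alpha\geq1$ and $\alpha$ is the limit of a computable sequence of rationals. In particular, the exponent need not be a computable number. It also need not exist, and we characterize the possible upper and lower exponents. We then consider Terry's problem of characterizing the properties of arity $r$ with speed at least $2^{\Omega(n^\ell)}$, where $2\leq\ell<r$. For every such pair, beginning with $r=3$ and $\ell=2$, we show that this condition is undecidable for finitely defined properties in one fixed language.
\end{abstract}

\section{Introduction}

Closure under substructures places strong restrictions on how fast a class of finite structures can grow. Let $\calL$ be a finite relational language. A \emph{hereditary $\calL$-property} is a class $\calH$ of finite $\calL$-structures that contains the isomorphic copies and the substructures of its members. We write $\calH_n$ for the set of members on $[n]=\{1,\dots,n\}$, and call $n\mapsto|\calH_n|$ the \emph{speed} of $\calH$. For graphs, speeds fall into a few ranges separated by jumps \cite{SZ,BBW1,BT,ABBM}. For arbitrary languages, Laskowski and Terry \cite{LT} described the polynomial and factorial ranges, and Terry proved the following.

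\begin{theorem}[Terry \cite{T}]\label{terry}
Let $\calH$ be a hereditary $\calL$-property, where $\calL$ has maximum arity $r$. There are positive constants $K,C,C',\epsilon$ such that the following hold.
\begin{enumerate}[(a)]
\item Either $|\calH_n|\leq n^K$ for all large $n$, or $|\calH_n|\geq2^{Cn}$ for all large $n$.
\item Either $|\calH_n|\leq2^{n^{r-\epsilon}}$ for all large $n$, or $|\calH_n|=2^{C'n^r+o(n^r)}$.
\end{enumerate}
\end{theorem}

The second alternative holds in (a) exactly when a dimension $\VC^*_0(\calH)$ is infinite, and in (b) exactly when $\VC^*_{r-1}(\calH)$ is infinite. Terry observed that the corresponding criterion fails between these two extremes, and posed the following problem. Say that $\calH$ has \emph{fast $\ell$-dimensional growth} if there is $C>0$ with $|\calH_n|\geq2^{Cn^\ell}$ for all large $n$.

\begin{problem}[{\cite[Problem 1]{T}}]\label{prob}
For $2\leq\ell<r$, describe the hereditary properties of arity $r$ that have fast $\ell$-dimensional growth.
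\end{problem}

Behind this problem is the question of which speeds occur in the middle range. To measure them, put
\[
e_\calH(n)=\frac{\log\log(|\calH_n|+2)}{\log n},
\]
with logarithms to base $2$. The $\liminf$ and $\limsup$ of $e_\calH(n)$ are the \emph{lower} and \emph{upper exponents} of $\calH$. If they agree, their value is the \emph{exponent} of $\calH$. Speeds in this range can oscillate \cite{BBW2,LT}, but those constructions impose infinitely many conditions. It is therefore natural to consider \emph{finitely defined} properties, namely those given by finitely many forbidden substructures. Equivalently, these are the classes of finite models of universal sentences. Our main result lists their exponents completely.

\begin{theorem}\label{main}
Let $\alpha$ be a real number. Then $\alpha$ is the exponent of a finitely defined hereditary property if and only if either $\alpha=0$, or $\alpha\geq1$ and $\alpha=\lim\alpha_i$ for a computable sequence of rationals $(\alpha_i)$. The same holds for upper exponents with $\limsup$ in place of $\lim$, and for lower exponents with $\liminf$.
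\end{theorem}

No rate of convergence is required of $(\alpha_i)$. Thus every computable real $\alpha\geq1$ is an exponent, however slowly it is computed, and so is $1+\Omega$ for Chaitin's halting probability $\Omega$. We deduce Theorem \ref{main} from a more precise statement, which also gives finitely defined properties with no exponent.

\begin{theorem}\label{seq}
For every real $\alpha>1$ there are an open interval $I\ni\alpha$ and an integer $r$ with the following property. From a program for a sequence of rationals $\alpha_i\in I$, one can compute a finitely defined hereditary property of arity at most $r$ with lower exponent $\liminf\alpha_i$ and upper exponent $\limsup\alpha_i$.
\end{theorem}

Applied with $\alpha=\ell$, this shows that in large arity no criterion for Problem \ref{prob} is logically simpler than the definition.

\begin{corollary}\label{sigma}
For every integer $\ell\geq2$ there is $r$ such that fast $\ell$-dimensional growth is a $\Sigma^0_2$-complete condition on finitely defined properties of arity at most $r$.
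\end{corollary}

The arity in Theorem \ref{seq} is large. A separate construction covers every pair $(\ell,r)$ in Problem \ref{prob}, and shows that the problem has no effective solution in any of these cases.

\begin{theorem}\label{undec}
For all $2\leq\ell<r$ there is a finite relational language $\calL$ of maximum arity $r$ for which fast $\ell$-dimensional growth of finitely defined hereditary $\calL$-properties is undecidable. This remains true under the promise that either $|\calH_n|\geq2^{n^\ell/2}$ for all $n$, or there is $\epsilon>0$ with $|\calH_n|\leq2^{n^{\ell-\epsilon}}$ for all large $n$.
\end{theorem}

Both constructions use several relation symbols. We do not obtain these theorems for a single graph or hypergraph relation.

We now discuss related work. If finitely many hypergraphs are forbidden as not necessarily induced subgraphs, then the exponent of the speed is that of the Tur\'an number. Every rational $\alpha\geq1$ arises in this way, by Frankl \cite{Fr}; see \cite{BC,Fi} for prescribed uniformity, and \cite{AB,CJ,LD} for recent results on a single forbidden graph or hypergraph. Li and Liu \cite{LL} proved undecidability results for Tur\'an densities. Those concern the coefficient of $n^r$, which can still be approximated effectively. K\"uhne and Yashfe \cite{KY,Y} proved undecidability results for entropy functions. The closest analogues of Theorem \ref{main} are in symbolic dynamics, where Hochman and Meyerovitch \cite{HM} and Meyerovitch \cite{Me} characterized the entropies and entropy dimensions of shifts of finite type by conditions of computability.

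The difficulty in our setting is that a hereditary property cannot require anything to exist. If a structure contains a computation, one may delete a step of it, and this barely changes the number of tuples in the structure. We overcome this by viewing vertices as binary strings and placing a graph on their coordinates. An entropy inequality shows that a relation with many tuples forces a cycle in this graph, and any such cycle carries a complete computation. The use of order-preserving matchings to control first nonzero coordinates comes from dimension expanders \cite{DS}. The linked pairs of Section \ref{trees} are the order-shattered pairs of \cite{ARS}. Lemma \ref{bits} is a stable form of the fact, familiar from polar codes \cite{Ar}, that adding independent bits increases entropy.

Section \ref{prelim} sets up the properties used for Theorem \ref{seq}, and Section \ref{tech} contains the lemmas about them. In Section \ref{proofs} we prove Theorems \ref{main} and \ref{seq} and Corollary \ref{sigma}. Section \ref{ternary}, which is independent of these, proves Theorem \ref{undec}. Two elementary lemmas are proved in the appendix.

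\section{Preliminaries}\label{prelim}

We write $H$ and $I(\cdot\,;\cdot)$ for Shannon entropy and mutual information, and $h$ for the binary entropy function.

\subsection{Layered theories}

It is convenient to use auxiliary sorts. A finite many-sorted signature is \emph{layered} if its sorts are linearly ordered, it has no constants, and the value sort of each function symbol is later than all of its argument sorts. We denote the first sort by $V$. A structure is \emph{generated} if all of its elements are values of terms at elements of $V$.

\begin{lemma}\label{layer}
From a finite universal theory $T$ in a layered signature, one can compute a finitely defined hereditary property $\calH(T)$ such that the members of $\calH(T)_n$ correspond bijectively to the generated models of $T$ with $V=[n]$, up to isomorphisms fixing $V$ pointwise. The arity of $\calH(T)$ is bounded in terms of the number of sorts and the largest arity in the signature.
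\end{lemma}

The proof is standard and is given in the appendix. When we define a function only on the tuples satisfying a quantifier-free condition, we make it total by requiring it to be constant on all other tuples.

\subsection{Trees}\label{trees}

Let $X$ be a finite set and $\Lambda$ a finite linear order. A \emph{branching function} is a symmetric map $\delta$ from pairs of distinct elements of $X$ to $\Lambda$ such that, among the three values on any three distinct elements, the minimum is attained exactly twice. By convention $\delta(x,x)=\infty$ in inequalities.

If $u$ is the least value of $\delta$, then ``$\delta>u$'' is an equivalence relation with two classes. By recursion, $X$ is the set of leaves of a rooted binary tree. Its internal vertices, which we call \emph{nodes}, have \emph{levels} in $\Lambda$ that increase away from the root, and $\delta(x,x')$ is the level of the meet $x\wedge x'$. Label the two children of each node by $0$ and $1$. Let $x(u)$ be the label of the child through which the branch to $x$ leaves its node of level $u$, and put $x(u)=0$ if there is no such node. This identifies the elements of $X$ with distinct strings in $\F_2^\Lambda$, and $\delta$ with the position of first difference. We write $x^{<u}$ for the prefix of $x$ before $u$.

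Two levels $u<u'$ are \emph{linked} if some node of level $u$ has a node of level $u'$ in the subtree of each child. This is witnessed by four leaves. For a random element $x$ of $X$, put
\[
W_x(u)=H\big(x(u)\mid x^{<u}\big),\qquad\text{so that}\qquad 0\leq W_x(u)\leq1,\quad\sum_uW_x(u)=H(x).
\]

\begin{lemma}\label{tree}
Let $\delta$ be a branching function on a nonempty set $X$.
\begin{enumerate}[(a)]
\item We have $|X|\leq2^{|\Lambda|}$. There are fewer than $|X|$ values of $\delta$, and fewer than $|X|$ linked pairs.
\item If $u\neq u'$ and $W_x(u),W_x(u')>0.9$, then $u$ and $u'$ are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions of (a) are immediate. Let $\Lambda(t)$ be the set of levels in the subtree of $t$. If $t$ has children $t_0,t_1$, then
\[
|\Lambda(t)|=1+|\Lambda(t_0)|+|\Lambda(t_1)|-|\Lambda(t_0)\cap\Lambda(t_1)|.
\]
Summing over the $|X|-1$ nodes gives $\sum_t|\Lambda(t_0)\cap\Lambda(t_1)|\leq|X|-1$, which bounds the number of linked pairs.

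For (b), let $u<u'$. The branch to $x$ has a node of level $u'$ with probability at least $W_x(u')>0.9$. Suppose the pair is not linked. At each node of level $u$, select a child whose subtree contains all nodes of level $u'$ below that node. The event that the branch passes through an unselected child has probability less than $0.1$. Together with $x^{<u}$, the indicator of this event determines $x(u)$. Hence $W_x(u)\leq h(0.1)<0.9$, a contradiction.
\end{proof}

\subsection{The theory $T$}\label{theory}

By a \emph{machine} we mean a deterministic counter machine that starts with all counters zero and runs forever. In one step it tests its counters for zero, changes its state, and changes each counter by at most one. Each state designates two counters, whose values form the current \emph{output}.

Fix a machine and integers $Q,s,t\geq1$ and $m\geq0$ with
\begin{equation}\label{param}
t\geq12s\qquad\text{and}\qquad2s+t+m\leq Q.
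\end{equation}
The theory $T$ has three sorts: \emph{vertices} $V$, \emph{points} $P$ and \emph{numbers} $N$, in this order. We introduce its symbols together with its axioms.

\medskip\noindent\textbf{(T1) Trees.} The sorts $P$ and $N$ are linearly ordered. There is a branching function $\delta$ on $V$ with values in $P$. There is also a branching function $\nu$ on $P$ with values in $N^3$, ordered lexicographically. The word ``linked'' will always refer to $\delta$.

\medskip\noindent\textbf{(T2) The graph.} Each point is either \emph{left} or \emph{right}. There are four disjoint relations $E_1,\dots,E_4$, called \emph{colours}, each of which is an increasing partial bijection from left points to right points. Their union is a bipartite graph $\Gamma$ on $P$, and $\Gamma$ has no $4$-cycle.

\medskip\noindent\textbf{(T3) Numbers.} The predicate $\First$ can hold only of the least number, and $\Last$ only of the greatest. If $\Succ(a,b)$, then $a<b$ and no number lies between them.

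We call a finite model \emph{complete} if some number satisfies $\First$, some number satisfies $\Last$, and all consecutive pairs satisfy $\Succ$. We then write $N=\{0,\dots,g\}$. Completeness is not an axiom.

\medskip\noindent\textbf{(T4) Distances.} Each linked pair of points has a number $d(u,u')=d(u',u)$. Formally, $d$ is a function of four vertices witnessing that the pair is linked, and its value depends only on the pair. The following are required whenever the pairs to which $d$ is applied are linked.
\begin{enumerate}[(i)]
\item If distinct left points $u,u'$ have a common neighbour, then $\First(d(u,u'))$.
\item Let $u_0v_0u_1v_1u_2$ be a path in $\Gamma$ with the $u_i$ left, and let $u\neq u_1,u_2$ be a left point. Suppose that $u=u_0$ or $\Succ(d(u,u_0),d(u,u_1))$. If $d(u,u_1)$ does not satisfy $\Last$, then $\Succ(d(u,u_1),d(u,u_2))$.
\end{enumerate}

\noindent\textbf{(T5) The machine.} Unary predicates assign one state to each number. For each counter there is a binary relation on $N$ which is the graph of a partial function, and which records the value of the counter at each time. At a number $a$ satisfying $\First$, the state is initial and each counter has value $a$. If $\Succ(a,b)$, then the state and counter values at $b$ follow from those at $a$ by the transition rule. Here zero, increment and decrement are expressed by $\First$ and $\Succ$, and each requirement is conditional on the existence of the numbers it mentions.

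Counters never exceed the elapsed time. So by induction, a complete model records the true run up to time $g$.

\medskip\noindent\textbf{(T6) Rotation.} There are a function $\pos:P\to N$, partial injections $\Main$ and $\Extra$ on $P$, and a partial function $\Rot$ on $N$. The last three are given by their graphs. Every edge of $\Gamma$, in one of its two directions, belongs to $\Main$ or to $\Extra$. Whenever $(p,q)$ is recorded as the output at a number satisfying $\Last$, we require the following.
\begin{enumerate}[(i)]
\item $\Rot(0,p)$ holds. If $\Rot(a,b)$ and $a+1<q$, then $\Rot(a+1,b')$, where $b'=b+1$ if $b+1<q$, and $b'=0$ if $b+1=q$. These statements are read as in (T5).
\item $\pos(v)<q$ for all $v$.
\item If $\Main(v,v')$, then $\Rot(\pos(v),\pos(v'))$.
\item If $\Extra(v,v')$ and $\Rot(\pos(v),b)$, then $b<\pos(v)$.
\end{enumerate}

\noindent\textbf{(T7) The relation $R$.} There is a relation $R$ on $V$ with the following coordinates. First there are $Q$ \emph{blocks}, each consisting of four \emph{sources} $x_1,\dots,x_4$ and two further coordinates $y,z$. Then there is one coordinate for each \emph{bundle}. A bundle is a set consisting of the coordinate $y$ of $s$ blocks, the coordinate $z$ of $s$ other blocks, one source of each of $t$ further blocks, and all four sources of $m$ further blocks. Any two tuples of $R$ satisfy the following, where primes refer to the second tuple.
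\begin{enumerate}[(i)]
\item If they agree on all sources, they are equal. If they agree on the coordinate of a bundle, they agree on all members of that bundle.
\item If they agree on the four sources of a block, they agree on its $y$ and $z$.
\item In each block, if $u=\min_j\delta(x_j,x_j')<\infty$, then $\delta(y,y')\geq u$. Equality holds exactly when the minimum is attained for an odd number of $j$.
\item If $x_j$ is the only source of a block on which they differ, then $z\neq z'$ and $E_j(\delta(x_j,x_j'),\delta(z,z'))$.
\end{enumerate}

The signature is layered and all the axioms are universal. Since $R$ occurs only in hypotheses, deleting tuples from $R$ preserves the axioms. Let $f(n)$ be the maximum of $|R|$ over generated models with $n$ vertices.

\section{Technical Lemmas}\label{tech}In this section all models are finite and generated. We first reduce the speed of $\calH(T)$ to $f(n)$.

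\begin{lemma}\label{count}
We have $f(n)\leq\log|\calH(T)_n|\leq O((n+f(n))\log n)$. In a complete model with $n$ vertices,
\begin{equation}\label{range}
(\log\log n)^{1/3}-1\leq g\leq C_0n
\end{equation}
for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
The lower bound follows by taking all subsets of a largest $R$. By Lemma \ref{tree}(a), $|P|\leq n$, and $d$, $\nu$ and $\pos$ take $O(n)$ values. Hence $|N|=O(n)$. Each symbol other than $R$ is specified by a labelled tree, a linear order, a subset, or a partial function, on a set of size $O(n)$. For $d$, this uses the bound on the number of linked pairs. These data have $2^{O(n\log n)}$ possibilities, and $R$ has $2^{O((1+f(n))\log n)}$. Finally, $n\leq2^{|P|}$ and $|P|\leq2^{|N|^3}$ give the lower bound in (\ref{range}).
\end{proof}

The next lemma explains the purpose of (T4)--(T6). A suitable cycle makes the model complete, and in a complete model the machine controls the density of $\Gamma$.

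\begin{lemma}\label{cycle}
Consider a model of $T$.
\begin{enumerate}[(a)]
\item If $\Gamma$ has a cycle whose left points are pairwise linked, then the model is complete.
\item If the model is complete and the output at time $g$ is $(p,q)$ with $0<p<q$, then every set $U$ of points spans at most $(1+p/q)|U|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $u_0,\dots,u_{k-1}$ be the left points of the cycle in order, so $k\geq3$. Put $a_i=d(u_0,u_i)$ for $1\leq i<k$. Both $a_1$ and $a_{k-1}$ satisfy $\First$. By (T4)(ii) and induction, $\Succ(a_i,a_{i+1})$ holds until some $a_i$ satisfies $\Last$. This must happen, since otherwise $a_{k-1}>a_1$. We obtain a chain of successors from $\First$ to $\Last$, and by (T3) it exhausts $N$.

For (b), note that $q\leq g$, and that (T6)(i) gives $\Rot(a,(a+p)\bmod q)$ for all $a<q$. Say that a point $v$ \emph{wraps} if $\pos(v)+p\geq q$. Only such points can start a pair in $\Extra$. The restriction of $\Main$ divides $U$ into directed paths and cycles. If a path has $k$ points, of which $b$ wrap, then $bq<q+kp$. So the number of pairs of $\Main$ or $\Extra$ within $U$ that start on this path is at most $k-1+b<(1+p/q)k$. For a cycle we have $bq=kp$, and the corresponding number is at most $(1+p/q)k$.
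\end{proof}

Now consider a random tuple of $R$, with an arbitrary distribution, and fix one block. Write $x=(x_1,\dots,x_4)$, let $x_{-j}$ denote the three sources other than $x_j$, and put
\[
w=\tfrac14H(x),\qquad\tau=\sum_jH(x_j)-H(x),\qquad\mu_j=H(x_j\mid x_{-j}).
\]
Subadditivity gives
\begin{equation}\label{mu}
\mu_j\geq H(x_j)-\tau,\qquad\text{and hence}\qquad\sum_j\mu_j\geq4w-3\tau.
\end{equation}

\begin{lemma}\label{weights}
There are nonnegative weights $W(uv)$ on the edges of $\Gamma$ such that the edges of $E_j$ have total weight $\mu_j$, and $W(uv)\leq\min(W_y(u),W_z(v))$ when $u$ is the left end. Consequently, the following hold.
\begin{enumerate}[(a)]
\item $\mu_j\leq H(y)$ and $\mu_j\leq H(z)$.
\item Let $F$ be a set of edges such that every subset of $F$ has at most $\rho$ times as many edges as endpoints. Then $F$ has total weight at most $\rho(H(y)+H(z))$.
\end{enumerate}
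\end{lemma}

\begin{proof}
For $uv\in E_j$, put $W(uv)=H(x_j(u)\mid x_j^{<u},x_{-j})$. Two tuples with the same $x_{-j}$ and different $x_j$ satisfy
\[
\delta(y,y')=\delta(x_j,x_j')\qquad\text{and}\qquad E_j(\delta(x_j,x_j'),\delta(z,z')).
\]
So only left ends of edges of $E_j$ contribute to the chain rule for $H(x_j\mid x_{-j})$, and the total weight is $\mu_j$. Since $E_j$ is increasing, given $x_{-j}$ the three prefixes $x_j^{<u}$, $y^{<u}$ and $z^{<v}$ determine one another. The same is true of the prefixes that include the positions $u$, $u$ and $v$. Therefore
\[
W(uv)=H(y(u)\mid y^{<u},x_{-j})=H(z(v)\mid z^{<v},x_{-j}),
\]
and dropping $x_{-j}$ gives the bound on $W(uv)$.

Part (a) follows because $E_j$ is a matching. For (b), the number of edges of $F$ with weight greater than $\theta$ is at most
\[
\rho\big(|\{u:W_y(u)>\theta\}|+|\{v:W_z(v)>\theta\}|\big).
\]
Integrate over $\theta>0$.
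\end{proof}

To apply Lemma \ref{cycle}(a), we need many points of weight close to $1$. These will come from the following inequality, proved in the appendix.

\begin{lemma}\label{bits}
There is a constant $C$ with the following property. Let $b,b'$ be random elements of $\F_2$, let $b''=b+b'$, and let $\pi\in[0,1]$. Put $a=1$ if $h(\pi)\geq0.99$, and $a=0$ otherwise. Put
\[
\Delta=I(b;b')+I(b;b'')+I(b';b'')+D(b\,\|\,\pi),
\]
where the last term is the relative entropy of the law of $b$ with respect to the Bernoulli law of mean $\pi$. Then $|H(b'')-a|\leq a/100+C\Delta$.
\end{lemma}

We come to the main lemma.

\begin{lemma}\label{key}
There is an absolute constant $c\in(0,1)$ such that the inequality
\begin{equation}\label{keyineq}
H(y)+H(z)+3\tau\geq\kappa w
\end{equation}
holds in each of the following cases.
\begin{enumerate}[(a)]
\item The model is complete, the output at time $g$ is $(p,q)$ with $0<p<q$, and $\kappa=4/(1+p/q)$.
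\item The model is not complete, and $\kappa=2+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{cycle}(b), Lemma \ref{weights}(b) and (\ref{mu}).

For (b), put $\epsilon=H(y)+H(z)-2w+3\tau$. We must show that $w=O(\epsilon)$, and all implied constants below are absolute. By (\ref{mu}) and Lemma \ref{weights}(a), both $H(y)$ and $H(z)$ are at least $w-3\tau/4$. Hence $0\leq\tau\leq\epsilon$ and $H(y),H(z)\leq w+\epsilon$. It follows that every $\mu_j$ is at most $w+\epsilon$, and then (\ref{mu}) gives $\mu_j\geq w-6\epsilon$. Thus
\begin{equation}\label{allw}
H(y),\ H(z),\ H(x_j)\ \text{and}\ \mu_j\quad\text{are all equal to}\quad w+O(\epsilon).
\end{equation}

Let $Y_u$ be the value of $W_y(u)$ under the distribution conditioned on the value of $x_1$. This is a random variable determined by $x_1$. Call $u$ \emph{heavy} if $Y_u>0.9$, and \emph{light} otherwise.

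\begin{claim}\label{light}
$\E\sum_{u\text{ light}}Y_u\leq w/11+O(\epsilon)$.
\end{claim}

\noindent\emph{Proof.} Let $F_u=(x_1^{<u},\dots,x_4^{<u})$. By (T7), both $y^{<u}$ and $y(u)+\sum_jx_j(u)$ are functions of $F_u$. For each value of $F_u$, apply Lemma \ref{bits} to the conditional distribution of
\[
b=x_1(u),\qquad b'=x_2(u)+x_3(u)+x_4(u),\qquad\text{with}\quad\pi=\Pr(x_1(u)=1\mid x_1^{<u}).
\]
Denote the resulting values of $a$, $\Delta$ and $H(b'')$ by $a_u$, $\Delta_u$ and $G_u$. They are functions of $F_u$, and $a_u$ is a function of $x_1^{<u}$. Moreover, $G_u$ is the entropy of $y(u)$ given the value of $F_u$. The chain rule gives
\begin{align*}
\sum_uH(b''\mid F_u)&\leq H(y),&\sum_uH(b\mid F_u)&\leq\sum_uH(b\mid x_1^{<u})=H(x_1),\\
\sum_uH(b\mid b',F_u)&\geq\mu_1,&\sum_uH(b'\mid b,F_u)&\geq\mu_2.
\end{align*}
The expectations of the four terms of $\Delta_u$ are, in order,
\begin{gather*}
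H(b\mid F_u)-H(b\mid b',F_u),\qquad H(b''\mid F_u)-H(b'\mid b,F_u),\\
H(b''\mid F_u)-H(b\mid b',F_u),\qquad H(b\mid x_1^{<u})-H(b\mid F_u).
\end{gather*}
So (\ref{allw}) gives $\sum_u\E\Delta_u=O(\epsilon)$. Also $0.99\sum_u\E a_u\leq H(x_1)$. Lemma \ref{bits} now yields
\begin{equation}\label{Ga}
\sum_u\E|G_u-a_u|\leq w/99+O(\epsilon).
\end{equation}

We next replace $G_u$ by $Y_u$. Let $K_u$ be the entropy of $y(u)$ given the values of both $F_u$ and $x_1$. Since conditioning reduces entropy,
\[
\E(K_u\mid x_1)\leq Y_u\qquad\text{and}\qquad\E(K_u\mid F_u)\leq G_u.
\]
We have $\sum_u\E K_u\geq\mu_2$, while $\sum_u\E Y_u$ and $\sum_u\E G_u$ are at most $H(y)$. Hence $\sum_u\E(Y_u-K_u)$ and $\sum_u\E(G_u-K_u)$ are $O(\epsilon)$. Let $\chi_u$ be either $a_u$ or $1-a_u$. It is a function of $x_1$ and also a function of $F_u$, so
\[
0\leq\E\chi_u(Y_u-K_u)\leq\E(Y_u-K_u),\qquad0\leq\E\chi_u(G_u-K_u)\leq\E(G_u-K_u).
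\]
Therefore $\sum_u|\E\chi_u(Y_u-G_u)|=O(\epsilon)$. For $\xi\in[0,1]$ we have $|\xi-a_u|=a_u(1-\xi)+(1-a_u)\xi$. It follows that (\ref{Ga}) holds with $Y_u$ in place of $G_u$. Finally, $Y_u\leq9|Y_u-a_u|$ whenever $u$ is light.\hfill$\blacksquare$

\medskip
Fix a value of $x_1$, and apply Lemma \ref{weights} to the conditional distribution. The heavy points are pairwise linked, by Lemma \ref{tree}(b). As the model is not complete, Lemma \ref{cycle}(a) shows that the edges whose left end is heavy form a forest. So Lemma \ref{weights}(b) applies to them with $\rho=1$. A light left point $u$ meets at most three edges of $E_2\cup E_3\cup E_4$, each of weight at most $Y_u$. Averaging over $x_1$, we obtain
\[
\mu_2+\mu_3+\mu_4\leq H(y\mid x_1)+H(z\mid x_1)+3\,\E\sum_{u\text{ light}}Y_u.
\]
By (\ref{allw}) and Claim \ref{light}, this gives $3w\leq2w+3w/11+O(\epsilon)$. Hence $w=O(\epsilon)$.
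\end{proof}

The last lemma supplies the graphs for the lower bound.

\begin{lemma}\label{girth}
Let $0<p<q\leq g$. There is a graph $\Gamma_g$ with $2^{O(g^2)}$ points and girth at least $4g+6$, equipped with an order, colours, and data $\pos$, $\Main$, $\Extra$ satisfying \textnormal{(T2)} and \textnormal{(T6)} for the rotation by $p$ modulo $q$. For some $D_g>0$, each colour has $(1+O(1/g))D_g$ edges and each side has $(2/(1+p/q)+O(1/g))D_g$ points.
\end{lemma}

\begin{proof}
We start with a multigraph on $\{0,\dots,L\}$, where $L=qg$. The even points are left, and $\pos(i)=ip\bmod q$. For each $i<L$, add a $\Main$ edge from $i$ to $i+1$. If $\pos(i)+p\geq q$, add an $\Extra$ edge from $i$ to $i+1$ as well. There are $(1+p/q)L$ edges. Colour them by their kind and the parity of $i$, so that each colour is an increasing matching. Take four copies, one after another in the order, with the colours shifted cyclically. Now each colour has $(1+p/q)L$ edges, and each side has $2L+O(1)$ points.

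Put $A=3^{4g+6}$ and $B=g^2A$. For $k=2,\dots,4g+5$ in turn, suppose that the current multigraph has no cycle shorter than $k$. Its degrees are at most $4$, so each edge lies on fewer than $A$ cycles of length $k$. We can therefore choose integers $\phi(e)\in[0,A)$ greedily so that their alternating sum around each $k$-cycle is nonzero. Replace each point $v$ by the points $(v,i)$ with $0\leq i<B$, ordered lexicographically. Replace each edge $e=uv$, with $u$ left, by all edges from $(u,i)$ to $(v,i+\phi(e))$ whose ends exist. Sides, colours, kinds, directions and positions are inherited. Each colour remains an increasing matching, and $\Main$ and $\Extra$ remain partial injections.

A cycle of length at most $k$ in the new multigraph would project to a closed walk with no backtracking. This walk would have to be a $k$-cycle with alternating sum zero, so no such cycle exists. At each stage every point is replaced by $B$ points, and every edge by between $(1-g^{-2})B$ and $B$ edges. There are $O(g)$ stages, so the estimates follow.
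\end{proof}

\section{Proofs of Main Theorems}\label{proofs}

We restate each result before proving it.

\begin{theorem3}
For every real $\alpha>1$ there are an open interval $I\ni\alpha$ and an integer $r$ with the following property. From a program for a sequence of rationals $\alpha_i\in I$, one can compute a finitely defined hereditary property of arity at most $r$ with lower exponent $\liminf\alpha_i$ and upper exponent $\limsup\alpha_i$.
\end{theorem3}

\begin{proof}
\emph{Parameters.} Let $c$ be as in Lemma \ref{key}, and fix an integer $s>1/c$. For large $Q$, choose an integer $J$ with
\[
2s<4Q/\alpha-J<(2+c)s.
\]
Write $J=t+4m$ with $12s\leq t<12s+4$. Then $m=Q/\alpha+O(1)$. Since $\alpha>1$, we have $m\geq0$ and (\ref{param}) once $Q$ is large enough. Fix such a $Q$, and put
\[
\beta(\kappa)=\frac{4Q}{s\kappa+J},\qquad I=\{\beta(\kappa):2<\kappa<2+c\}.
\]
Then $\alpha\in I$ and $I\subseteq(1,\infty)$.

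Given $(\alpha_i)$, compute integers $0<p_i<q_i$ with $\alpha_i=\beta(4/(1+p_i/q_i))$. Choose a machine for which there are times $T_0<T_1<\cdots$ such that
\[
T_{i+1}\geq2^{2^{2^{T_i}}}\qquad\text{and the output throughout $[T_i,T_{i+1})$ is }(p_i,q_i).
\]
Such a machine is obtained effectively, since counter machines compute all computable functions \cite{Mi}. It keeps a clock and uses two pairs of output counters alternately. While displaying one pair, it prepares the other and then waits long enough. For $g\geq T_0$, let $i(g)$ be the index with $T_{i(g)}\leq g<T_{i(g)+1}$.

Let $\calH=\calH(T)$. Its arity does not depend on the machine. Let $G(n)$ be the set of integers $g$ satisfying (\ref{range}), and put $g(n)=\lfloor(\log\log n)^{2/5}\rfloor$. For large $n$ we have $g(n)\in G(n)$. We will prove that
\begin{equation}\label{sandwich}
\alpha_{i(g(n))}-o(1)\leq e_\calH(n)\leq\max_{g\in G(n)}\alpha_{i(g)}+o(1).
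\end{equation}

\emph{Upper bound.} Take a generated model with $n$ vertices, $n$ large, and a uniformly random tuple of $R$. Let $\kappa$ be the value given by Lemma \ref{key} for this model. Let $X_k$ denote the four sources of block $k$. Define $w_k$, $\tau_k$, $H_k(y)$ and $H_k(z)$ for this block as before, but conditionally on $X_1,\dots,X_{k-1}$. Then $\sum_k4w_k=\log|R|$. Inequality (\ref{keyineq}) is linear in entropies, so it holds for these conditional quantities.

The coordinate of a bundle has entropy at most $\log n$, and it determines the members of the bundle. The members in block $k$ are functions of $X_k$. So by the chain rule, $\log n$ is at least the sum over $k$ of the entropy of the members in block $k$, given $X_1,\dots,X_{k-1}$. Averaging over all bundles and using $t\geq12s$, we get
\[
\log n\geq\frac1Q\sum_k\Big(s\big(H_k(y)+H_k(z)\big)+t\big(w_k+\tfrac14\tau_k\big)+4mw_k\Big)\geq\frac{s\kappa+J}{4Q}\log|R|.
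\]
Thus $|R|\leq n^{\beta(\kappa)}$. If the model is complete, then $\beta(\kappa)=\alpha_{i(g)}$ with $g\in G(n)$. Otherwise $\beta(\kappa)=\inf I$. Lemma \ref{count} gives the upper bound in (\ref{sandwich}).

\emph{Lower bound.} Put $g=g(n)$. Let $(p,q)$ be the output at time $g$, so that $q\leq g$, and let $\kappa=4/(1+p/q)$. The graph $\Gamma_g$ of Lemma \ref{girth} has $(\log n)^{o(1)}$ points. Let $\Gamma$ consist of disjoint copies of it, one after another in the order. By choosing the number of copies, we can give each colour $(1+o(1))D$ edges and each side $(\kappa/2+o(1))D$ points, where $D$ is any prescribed quantity of order $\log n$.

In each block let $x_j$ range freely over $\F_2^{E_j}$. Let $y(u)$ be the sum of the values on the edges at the left point $u$, and let $z(v)$ be the corresponding sum at the right point $v$. The coordinate of a bundle is the tuple of its members. Use a separate class of vertices for each coordinate, and let $R$ consist of all the resulting tuples. Each class has at most $2^{(s\kappa+J+o(1))D}$ vertices. So we may take $D=(1-o(1))\log n/(s\kappa+J)$ with at most $n$ vertices in total. Add unused vertices to reach exactly $n$. Then
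\[
|R|=2^{(4Q+o(1))D}=n^{\beta(\kappa)-o(1)}.
\]

It remains to interpret the other symbols. Let $P$ consist of $O(1)$ initial points, then the points of $\Gamma$, and then $O(\log n)$ final points. The new points are right points, are isolated, and have position $0$. Give each vertex a distinct string in $\F_2^P$, as follows. The initial points encode its class. A source $x_j$ is written on the left ends of the edges of $E_j$, while $y$ and $z$ are written on the left and right points of $\Gamma$. The remaining vertices are distinguished on the final points. All other entries are zero. Let $\delta$ be the position of first difference. Then (T7)(iii) holds because $y$ is the sum of the four sources on $\Gamma$, and (T7)(iv) holds because $E_j$ is increasing. The other parts of (T7) are immediate.

Let $N=\{0,\dots,g\}$, with the true successor relation, run and rotation. Since $|P|=O(\log n)\leq2^{(g+1)^3}$, we may give the points distinct strings in $\F_2^{N^3}$ and let $\nu$ be the position of first difference. Finally, put
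\[
d(u,u')=\min\big(g,\ \lceil\operatorname{dist}_\Gamma(u,u')/2\rceil-1\big).
\]
Every ball of radius $2g+2$ in $\Gamma$ is a tree, which gives (T4). We have built a model of $T$. The substructure generated by $V$ is also a model, with the same $R$. Lemma \ref{count} gives the lower bound in (\ref{sandwich}).

\emph{Conclusion.} Since $\min G(n)\to\infty$, (\ref{sandwich}) shows that every limit point of $e_\calH(n)$ lies between $\liminf\alpha_i$ and $\limsup\alpha_i$. Define $n_i$ by $\log\log n_i=(T_i+1)^3$. For large $i$ we have $G(n_i)\subseteq[T_i,T_{i+1})$, so $e_\calH(n_i)=\alpha_i+o(1)$. Both extremes are therefore attained.
\end{proof}

\begin{theorem2}
Let $\alpha$ be a real number. Then $\alpha$ is the exponent of a finitely defined hereditary property if and only if either $\alpha=0$, or $\alpha\geq1$ and $\alpha=\lim\alpha_i$ for a computable sequence of rationals $(\alpha_i)$. The same holds for upper exponents with $\limsup$ in place of $\lim$, and for lower exponents with $\liminf$.
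\end{theorem2}

\begin{proof}
If $\calH$ is finitely defined, then $|\calH_n|$ is computable. So we can compute a rational within $1/n$ of $e_\calH(n)$. By Theorem \ref{terry}(a), either the exponent is $0$ or the lower exponent is at least $1$. This proves necessity in all three cases.

In a language with one unary predicate, the structures in which the predicate is empty have exponent $0$, and the class of all structures has exponent $1$. Suppose $\alpha>1$. Take $I$ from Theorem \ref{seq}, and rationals $a<\alpha<b$ in $I$. Replace each $\alpha_i$ by the nearest point of $[a,b]$. This preserves whichever of $\lim$, $\limsup$ and $\liminf$ equals $\alpha$. Now apply Theorem \ref{seq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sigma}]
Fast growth says that there are $k$ and $n_0$ with $|\calH_n|^k\geq2^{n^\ell}$ for all $n\geq n_0$. This is a $\Sigma_2^0$ condition. For hardness, apply Theorem \ref{seq} with $\alpha=\ell$, and choose rationals $a<\ell<b$ in $I$. Given a program enumerating a set, let $\alpha_i=a$ if a new element appears at step $i$, and $\alpha_i=b$ otherwise. If the set is finite, the resulting property has exponent $b$, so it has fast $\ell$-dimensional growth. If the set is infinite, its lower exponent is $a$, so it does not. Finiteness of a computably enumerable set is $\Sigma^0_2$-complete \cite{So}.
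\end{proof}

\section{Undecidability of fast $\ell$-dimensional growth when $2\leq\ell<r$}\label{ternary}

In this section we prove Theorem \ref{undec}. The main case is $\ell=2$ and $r=3$. With ternary relations we cannot name the level of a node and compare it across the tree. We use the carries in binary addition to force a computation along a single branch.

We consider Turing machines whose head moves left or right at every step. Such a machine is \emph{immortal} if it runs forever from some state and some contents of its two-way infinite tape. Hooper \cite{Ho} proved that immortality is undecidable. By compactness, a machine that is not immortal halts within a bounded number of steps from every configuration.

Fix a Turing machine. Number its non-halting pairs (state, symbol) as $1,\dots,m$, where we may assume $m\geq1$. We define a property $\calH$ in a language that does not depend on the machine.

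\subsection{The axioms}

A ternary relation makes the universe $V$ the set of leaves of a rooted binary tree. It holds of $(x,x',x'')$ when $x\wedge x'$ is strictly below $x\wedge x''$. This is expressed by finitely many universal axioms \cite{AN}. A binary relation whose truth depends only on $x\wedge x'$ encodes a set of nodes. In the same way, a ternary relation encodes a set of pairs consisting of a node and a proper ancestor. If two pairs of leaves name a node and a proper ancestor, then three of these leaves name the pair of nodes. Hence universal statements about nodes translate into universal sentences.

We use a set of \emph{marked} nodes and three relations $S$, $A_{\rm L}$ and $A_{\rm R}$. If $S(u,v)$, then $u$ is a proper ancestor of $v$ with no node between them, and we call $v$ a \emph{successor} of $u$. The relations $A_{\rm L}$ and $A_{\rm R}$ are partial functions from nodes to their proper ancestors. Every chain of $m$ nodes joined by $S$ must contain a marked node. If $v_0,\dots,v_j$ is such a chain, with $j\geq1$, and its marked nodes are exactly $v_0$ and $v_j$, we say that $v_j$ \emph{follows} $v_0$ and has \emph{label} $j$. Necessarily $j\leq m$.

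Whenever $v'$ follows $v$ and both have labels, the state in the label of $v'$ must be the state entered from the label of $v$. If the label of $v$ moves the head right, we also require the following.
\begin{itemize}
\item $A_{\rm L}(v',v)$ holds.
\item If $A_{\rm R}(v,u)$ and $u$ has a label, then $v'$ reads the symbol written by $u$.
\item If $A_{\rm R}(v,u)$ and $A_{\rm R}(u,u')$, then $A_{\rm R}(v',u')$.
\end{itemize}
The symmetric requirements are imposed for a move left. These axioms are universal, since they only forbid combinations of labels or assert instances of $A_{\rm L}$ and $A_{\rm R}$.

Consider a sequence of labelled nodes, each following the previous one. The labels determine the movements of a head. By induction, whenever the cell to the left or right of the head has been visited within the sequence, $A_{\rm L}$ or $A_{\rm R}$ points to its most recent visit. Indeed, suppose the head moves from cell $i$ to cell $i+1$. The last visit to $i+2$, if there was one, preceded the last visit to $i+1$, so the third requirement applies. It follows that the labels form a run from some initial tape. Thus \emph{if the machine is not immortal, chains of successors have bounded length.}

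Finally there is a ternary relation $R$. A \emph{split} of a nonempty set $X\subseteq V$ is an ordered partition $(X_0,X_1)$ which either is trivial, with one part empty, or is given by the two children of the meet of $X$. Indices are added in $\F_2$.

\medskip\noindent\textbf{(A1)} For any set of at least two triples of $R$, the three sets of coordinates $X,Y,Z$ have splits, at least two of them nontrivial, such that each triple lies in a \emph{cell} $X_a\times Y_b\times Z_{a+b}$.

It is enough to impose (A1) on sets of at most eight triples. Indeed, the children of the three meets divide any set of triples into at most eight classes, and choosing one triple from each nonempty class preserves the meets.

\medskip\noindent\textbf{(A2)} Let $(x_{ab},y_{ab},z_{ab})$, for $a,b\in\F_2$, be triples of $R$. Suppose the meets $u_X,u_Y,u_Z$ of their three sets of coordinates separate them according to $a$, $b$ and $a+b$, respectively. Suppose neither $x_{a0}\wedge x_{a1}$ is a successor of $u_X$, and neither $y_{0b}\wedge y_{1b}$ is a successor of $u_Y$. Then $z_{00}\wedge z_{11}$ or $z_{01}\wedge z_{10}$ is a successor of $u_Z$.

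\subsection{The two cases}

\begin{lemma}\label{immortal}
If the machine is immortal, then for each $n$ there is a member of $\calH_n$ with $|R|\geq n^2/2$.
\end{lemma}

\begin{proof}
Let $V=\{0,\dots,n-1\}$. The nodes of depth $i$ are the residue classes modulo $2^i$ with at least two elements. Let $S$ relate each node to those of its children that are nodes. Take an infinite run with labels $j_0,j_1,\dots$. Mark depth $0$ and each depth $j_0+\dots+j_k$, and let the latter depth represent time $k$. Let $A_{\rm L}$ and $A_{\rm R}$ point to the ancestors representing the last visits to the neighbouring cells. The axioms about the machine then hold. Let $R$ consist of the triples with $x+y=z$.

Given at least two triples, let $i$ be the lowest binary digit at which they are not all equal. The carry into digit $i$ is the same for all of them, so the sum of their three digits at $i$ is constant modulo $2$. Splitting by digit $i$ gives (A1).

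In (A2) the three partitions are distinct, so all three meets have this same depth $i$. The hypotheses give $x_{a0}\equiv x_{a1}$ and $y_{0b}\equiv y_{1b}$ modulo $2^{i+2}$. Hence
\[
(z_{11}-z_{00})+(z_{10}-z_{01})\equiv2(x_{10}-x_{00})\not\equiv0\pmod{2^{i+2}}.
\]
Both differences on the left are divisible by $2^{i+1}$. So one of the two corresponding meets has depth exactly $i+1$.
\end{proof}

\begin{lemma}\label{mortal}
If the machine is not immortal, there is $\theta<2/3$ such that $|R|\leq2n^{3\theta}$ in every member of $\calH_n$, for all $n$.
\end{lemma}

\begin{proof}
We begin with a numerical inequality. For probability vectors $\xi,\eta,\zeta$ on $\F_2$, let $\Sigma$ be the sum and $M$ the maximum of the four terms $(\xi_a\eta_b\zeta_{a+b})^\theta$. Call the vectors \emph{$\gamma$-balanced} if all their entries are within $\gamma$ of $1/2$. For each $\gamma>0$ there is $c_\gamma\in(0,1)$ such that, for $\theta$ sufficiently close to $2/3$,
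\begin{equation}\label{deficit}
1-\Sigma\geq c_\gamma(1-M)\quad\text{unless the vectors are $\gamma$-balanced.}
\end{equation}
To see this, first take $\theta=2/3$. The inequality of arithmetic and geometric means gives
\[
\Sigma\leq\tfrac13\sum_{a,b}(\xi_a\eta_b+\xi_a\zeta_{a+b}+\eta_b\zeta_{a+b})=1.
\]
Equality requires $\xi_a\eta_b=\xi_a\zeta_{a+b}=\eta_b\zeta_{a+b}$ for all $a,b$. This holds only if all entries are $1/2$ or if $M=1$. Near a point with $M=1$, let $\sigma$ be the sum of the three small entries. For $\theta\geq0.6$ and small $\sigma$, we have $1-M\geq\sigma/2$ and $\Sigma-M\leq3\sigma^{1.2}$. This proves (\ref{deficit}) near those points, and compactness proves it elsewhere.

Suppose the lemma fails. Then there is a sequence of members of $\calH$, with parameters $\theta\to2/3$, in which $|R|>2n^{3\theta}$. Asymptotic notation will refer to this sequence. For a box $B=X\times Y\times Z\subseteq V^3$, let $e(B)=|R\cap B|$. In each structure, let $\lambda>2$ be the maximum of $e(B)/|B|^\theta$ over nonempty boxes, and put $F(B)=\lambda|B|^\theta$. Thus $e(B)\leq F(B)$ for every box. A sequence of nonempty boxes is \emph{tight} if $e(B)=(1-o(1))F(B)$. The maximizing boxes are tight.

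A \emph{centre} of $X\subseteq V$ is a node each of whose two child subtrees contains more than a third of $X$. There is at most one centre. If it exists, the parts of $X$ in the two subtrees are the \emph{halves} of $X$.

\begin{claim}\label{halves}
If $X\times Y\times Z$ is tight, then eventually $X$, $Y$ and $Z$ have centres. Their halves can be indexed so that all four boxes $X_a\times Y_b\times Z_{a+b}$ are tight.
\end{claim}

\noindent\emph{Proof.} Fix a small $\gamma>0$, and start from $B^0=X\times Y\times Z$. Suppose $B^i$ contains at least two triples of $R$. If one of its factors has an element not used by these triples, delete that element to obtain $B^{i+1}$. Otherwise split its factors by (A1). Stop if the proportions are $\gamma$-balanced, and otherwise let $B^{i+1}$ be a largest cell. Stop also if there are fewer than two triples. The boxes shrink, so the process ends at some $B^j$.

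By (\ref{deficit}), and since $F-e$ is nonnegative on the other cells, each step satisfies
\[
(F-e)(B^i)\geq c_\gamma\big(F(B^i)-F(B^{i+1})\big)+(F-e)(B^{i+1}).
\]
Summing and using tightness shows that both $F(B^j)$ and $e(B^j)$ are $(1-o(1))F(B^0)$. Since $F(B^0)\geq\lambda>2$, the process must have stopped at a balanced split. Moreover, $B^j$ retains a proportion $1-o(1)$ of each factor. So its three meets are the centres of $X$, $Y$ and $Z$.

Now let $\gamma\to0$ slowly. Every half has proportion $1/2+o(1)$, so each of the four boxes has $F=(1/4+o(1))F(B^0)$. Together they contain at least $e(B^j)$ triples, so each is tight.\hfill$\blacksquare$

\medskip
Take a tight box, and let $u$ be the centre of $Z$. Apply Claim \ref{halves} to this box, and again to each of its four boxes $X_a\times Y_b\times Z_{a+b}$. Choose one half $X_a'$ of each $X_a$, and one half $Y_b'$ of each $Y_b$. For every $a,b$, there is a triple $(x_{ab},y_{ab},z_{ab})$ of $R$ with $x_{ab}\in X'_a$, $y_{ab}\in Y'_b$, and $z_{ab}$ in a half of $Z_{a+b}$.

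The meet $x_{a0}\wedge x_{a1}$ lies strictly below the centre of $X_a$, which lies strictly below the centre of $X$. So it is not a successor of the centre of $X$. The same is true for $Y$. By (A2), for some $i\in\F_2$ the meet of the two chosen elements of $Z_i$ is a successor of $u$. This meet lies at or below the centre of $Z_i$, and hence must equal that centre.

We have found a tight box whose third factor has a successor of $u$ as its centre. Repeating this step any fixed number of times gives arbitrarily long chains of successors. This is impossible for a machine that is not immortal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
Give $R$ another $\ell-2$ coordinates. Require (A1) and (A2) of each ternary relation obtained by fixing those coordinates. If $r>\ell+1$, add a symbol of arity $r$ that is required to be empty. The language depends only on $\ell$ and $r$, and the axioms are computable from the machine.

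If the machine is immortal, Lemma \ref{immortal} gives a structure with $|R|\geq n^\ell/2$. Every subset of this $R$ satisfies the axioms, so $|\calH_n|\geq2^{n^\ell/2}$. Otherwise, Lemma \ref{mortal} gives $|R|\leq2n^{\ell-2+3\theta}$, where we may take $1/3\leq\theta<2/3$. The tree, the marks and the three relations on nodes have $2^{O(n\log n)}$ possibilities. Hence $\log|\calH_n|=O(n^{\ell-2+3\theta}\log n)$. Hooper's theorem finishes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{layer}]
Call a term or atomic formula \emph{linear} if its variables all have sort $V$ and none occurs twice. Since the signature is layered, there are finitely many of these up to renaming, and their numbers of variables are bounded as stated. Let $\calL$ have one relation symbol for each linear atomic formula, including equations. A generated model induces an $\calL$-structure on $V$, which determines the model up to isomorphism over $V$.

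Conversely, given an $\calL$-structure, consider the formal expressions $t(\bar v)$, where $t$ is a linear term and $\bar v$ is a tuple of elements. Finitely many universal $\calL$-sentences say that the symbols for equations define an equivalence relation on the expressions of each sort, that this is equality on $V$, and that the functions and relations respect it. The quotient is then a generated structure. It satisfies $T$ exactly when all substitutions of linear terms into the axioms hold, and these are again finitely many universal $\calL$-sentences. Finally, a universal sentence with $k$ variables amounts to forbidding certain substructures with at most $k$ elements.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bits}]
The quantity $\Delta$ is a nonnegative lower semicontinuous function of $\pi$ and the law of $(b,b')$. Suppose the three mutual informations vanish. Put $\beta=\E(-1)^b$ and $\beta'=\E(-1)^{b'}$. Pairwise independence gives $\beta'=\beta^2\beta'$ and $\beta=\beta'^2\beta$. So the law of $(b,b')$ is either uniform or a point mass.

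Suppose $a=1$. There is nothing to prove if $H(b'')\geq0.99$. On the compact set where $h(\pi)\geq0.99$ and $H(b'')\leq0.99$, the function $\Delta$ has no zero. Indeed, the uniform law is excluded, and a point mass has $D(b\,\|\,\pi)>0$. So $\Delta$ is bounded away from zero there, as required.

Suppose $a=0$, so that $h(\pi)\leq0.99$. Now the uniform law has $D(b\,\|\,\pi)>0$. By compactness, it remains only to consider laws with an atom of mass $1-\sigma$, where $\sigma$ is small. For these, $H(b,b')\leq\sigma\log(1/\sigma)+O(\sigma)$. Each of $b,b',b''$ takes its less likely value with probability at most $\sigma$, and these three probabilities sum to $2\sigma$. Hence $H(b)+H(b')+H(b'')\geq2\sigma\log(1/\sigma)$. Therefore, for sufficiently small $\sigma$,
\[
\Delta\geq2\big(H(b)+H(b')+H(b'')\big)-3H(b,b')\geq\sigma\log(1/\sigma)-O(\sigma)\geq\tfrac12H(b'').\qedhere
\]
\end{proof}

\end{document}
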